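\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ima}{\mathbf{i}}
\newcommand{\Sg}{\Sigma}
\newcommand{\tS}{\tilde\Sigma}
\newcommand{\tX}{\tilde X}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\bd}{\partial}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1}.}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Basic classes from ordinary Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

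\begin{abstract}
We give a short proof of Mu\~noz's structure theorem for the Donaldson
invariants of an arbitrary $4$-manifold with $b^+>1$. It uses the ordinary
Floer homology of a surface times a circle and the blow-up formula, and
dispenses with Fukaya-Floer homology. The same argument gives the finite type
condition, the dependence of the invariants on $w$, and the structure theorem
for manifolds of strong simple type.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Our aim is to simplify the proof of the theorem of Mu\~noz~\cite{basic} which
attaches basic classes to every $4$-manifold with $b^+>1$. That theorem extends
the structure theorem of Kronheimer and Mrowka~\cite{KM} (see also~\cite{FS}),
in which $b_1=0$ and simple type are assumed.

Throughout, $X$ is a smooth, closed, connected, oriented $4$-manifold with
$b^+>1$, a homology orientation, and intersection form $Q$. Coefficients are
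complex unless indicated, $\ima=\sqrt{-1}$, and $H_2(X;\ZZ)$ is identified with
$H^2(X;\ZZ)$. Each $w\in H^2(X;\ZZ)$ gives a Donaldson invariant
$$
 D^w_X:\bA(X)=\Sym^*(H_0(X)\oplus H_2(X))\otimes\Lambda^*H_1(X)\to\CC ,
$$
where $H_i(X)$ has degree $4-i$. We write $x$ for the class of a point and put
$d_0=d_0(w)=-w^2-\frac32(1-b_1+b^+)$.

\begin{defn}[\cite{hff,basic}]
The {\bf order of $w$-finite type} of $X$ is the least $N\geq0$ such that
$D^w_X$ vanishes on $(x^2-4)^N\bA(X)$. If $D^w_X$ vanishes on the ideal
generated by $x^2-4$ and $H_1(X)$, then $X$ has {\bf $w$-strong simple type}.
It has {\bf strong simple type} if this holds for all $w$.
\end{defn}

The main result is the following.

\begin{thm}
\label{thm:basic}
Let $z\in\Lambda^*H_1(X)$ be homogeneous and $d=\deg(z)/2$. There are finitely
many integral lifts $K$ of $w_2(X)$, distinct modulo torsion, and non-zero
polynomials $p_K\in\Sym^*H^2(X)\otimes\CC[\la]$ such that
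\begin{align*}
 D^w_X(z\,e^{h+\la x})={}&e^{Q(h)/2+2\la}
   \sum_K(-1)^{\frac{K\cdot w+w^2}{2}}p_K(h,\la)\,e^{K\cdot h}\\
 &+\ima^{d-d_0}e^{-Q(h)/2-2\la}
   \sum_K(-1)^{\frac{K\cdot w+w^2}{2}}p_K(\ima h,-\la)\,e^{\ima K\cdot h}
\end{align*}
for all $w\in H^2(X;\ZZ)$, as formal power series in $h\in H_2(X)$ and $\la$.
Neither the $K$ nor the $p_K$ depend on $w$. If $z$ is rational, so are
the $p_K$.
\end{thm}

\begin{rem}
The $K$ are the {\bf basic classes} for $(X,z)$. Theorem~\ref{thm:basic}
contains~\cite[theorem 6]{basic}: the polynomials called $p_i$ there are our
$\pm p_K$, and $q_i(h,\la)=\ima^{d-d_0}p_i(\ima h,-\la)$ as
in~\cite[remark 7]{basic}. It says a little more, since in~\cite{basic} only the
set of classes is shown to be independent of $w$. For $b_1=0$, the sign rule for
the polynomials is part of a finer result obtained later by
Mu\~noz~\cite{nonsimple} from his theorem. We do not reprove that finer result.
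\end{rem}

The other two theorems of~\cite{basic} follow quickly.

\begin{thm}
\label{thm:order}
The order of $w$-finite type of $X$ is finite and does not depend on $w$.
\end{thm}

\begin{thm}
\label{thm:sst}
If $X$ has $w$-strong simple type for one $w$, then it has strong simple type.
In that case, for all $w$,
$$
 \DD^w_X(h):=D^w_X\big((1+\tfrac x2)e^h\big)
 =e^{Q(h)/2}\sum_K(-1)^{\frac{K\cdot w+w^2}{2}}a_K\,e^{K\cdot h},
$$
where $K$ runs over the basic classes for $(X,1)$ and the $a_K$ are non-zero
rational numbers. Each $K$ satisfies $|K\cdot\Sg|+\Sg^2\leq2g-2$ for every
connected embedded surface $\Sg$ of genus $g$ with $\Sg^2\geq0$ and non-torsion
homology class.
\end{thm}

The ordinary Floer homology of $\Sg\times S^1$, computed in~\cite{ring}, gives
relations for the invariants of a manifold containing a surface $\Sg$ of square
zero, but only on the hyperplane $\Sg^\perp$. To reach classes which meet $\Sg$,
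the proof in~\cite{basic} uses Fukaya-Floer homology, with its gluing theorem
and its computation for $\Sg\times S^1$ in~\cite{hff}. The later structure
theorems for cobordisms~\cite{BS} and in rank three~\cite{DIS} also go through
Fukaya-Floer homology.

Our observation is that the hyperplane is enough. If $\Sg^2=n>0$ and we blow up
$n$ times, then $\tS=\Sg+E_1+\dots+E_n$ has square zero, and
$$
 h\longmapsto h+\frac{\Sg\cdot h}{n}\,(E_1+\dots+E_n)
$$
maps all of $H_2(X)$ into $\tS^\perp$. Pulling back the invariants of the
blow-up by this map gives those of $X$, multiplied by explicit factors from the
blow-up formula~\cite{FS-bl}. The available factors generate the unit ideal of
a ring of exponential polynomials, so they can be removed.

This treats every $w$ and every class of square at least $2$ alike, so the
special bases of the intersection form and the case analysis of~\cite{basic}
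are not needed either. We use no result of~\cite{hff} or~\cite{basic}. In
particular finite type, proved in~\cite{hff} and for simply connected manifolds
in~\cite{Fr,W}, is a by-product. In exchange we need the closed form of the
blow-up formula, of which~\cite{basic} uses only a part.

Several ingredients are borrowed. Reducing to surfaces of square zero, changing
$w$ by their classes, and reading signs from the grading are all
in~\cite{basic}. Fintushel and Stern use exceptional classes to make a class
orthogonal to a sphere~\cite[section 2]{FS-bl}, and spheres and blow-ups are the
basis of~\cite{FS}. Elliptic and modular expansions at $x=2$, like the one in
lemma~\ref{lem:theta}, occur in~\cite{Kr,nonsimple}.

Section~\ref{sec:floer} states the two results we quote and puts them in the
form we need. Theorems~\ref{thm:basic} and~\ref{thm:order} are proved in
section~\ref{sec:basic}, and theorem~\ref{thm:sst} in section~\ref{sec:sst}.

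\section{Floer homology and the blow-up formula}
\label{sec:floer}

Fix $z$ as in theorem~\ref{thm:basic}. Put $H=H_2(X)$ and
$$
 F^w(h,\la)=F^w_X(h,\la)=D^w_X(z\,e^{h+\la x}),
$$
a formal power series on $H\times\CC$. Inserting a class $\Sg\in H$ amounts to
applying the directional derivative $\bd_\Sg$, and inserting $x$ to applying
$\bd_\la$. The orientation convention and the dimension formula~\cite{KM} give
\begin{equation}
\label{eq:symm}
 F^{w+2v}=(-1)^{v^2}F^w,\qquad F^w(\ima h,-\la)=\ima^{d_0-d}F^w(h,\la).
\end{equation}
Here we assume $d_0-d\in\ZZ$, since otherwise every $F^w$ is zero.

\begin{prop}[{\cite[proposition 4, theorem 16, proposition 20]{ring}}]
\label{prop:floer}
Let $\Sg\subset X$ be a connected surface of genus $g\geq1$ with $\Sg^2=0$ and
$w\cdot\Sg$ odd. Put $\alpha=2\Sg$, $\beta=-4x$ and
$\gamma=-2\sum\gamma_i\gamma_{g+i}$, where $\{\gamma_i\}$ is a symplectic basis
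of $H_1(\Sg)$. There is an ideal $J_g\subset\CC[\alpha,\beta,\gamma]$ such that
$$
 (D^w_X+D^{w+\Sg}_X)(R\,y)=0
$$
for all $R\in J_g$ and all $y$ in the subalgebra generated by $x$, $H_1(X)$ and
$\Sg^\perp\subset H$. The zeros of $J_g$ are $(4r,-8,0)$ for $r$ odd and
$(4r\ima,8,0)$ for $r$ even, where $|r|<g$.
\end{prop}

The ideal $J_g$ consists of the relations among $\alpha,\beta,\gamma$ in the
ordinary Floer ring of $\Sg\times S^1$. The displayed equation is the gluing
theorem along the boundary of a tubular neighbourhood of $\Sg$, and the classes
$y$ are those which come from the complement.

\begin{lem}
\label{lem:eigen}
For $\Sg$ and $w$ as in proposition~\ref{prop:floer}, the restriction of
$F^w\pm F^{w+\Sg}$ to $\Sg^\perp$ is a finite sum of joint generalized
eigenvectors of $(\bd_\Sg,\bd_\la)$. The eigenvalues are among $(2r,2)$ with
$(-1)^r=\mp1$ and $(2r\ima,-2)$ with $(-1)^r=\pm1$, where $|r|<g$.
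\end{lem}

\begin{proof}
For the upper sign this is proposition~\ref{prop:floer} and the Nullstellensatz.
Since $d_0(w+\Sg)\equiv d_0(w)+2\pmod4$, equation~\eqref{eq:symm} shows that the
substitution $(h,\la)\mapsto(\ima h,-\la)$ turns $F^w+F^{w+\Sg}$ into a non-zero
multiple of $F^w-F^{w+\Sg}$. It turns an eigenvalue $(\mu,\nu)$ into
$(\ima\mu,-\nu)$.
\end{proof}

\begin{prop}[\cite{FS-bl}]
\label{prop:blowup}
Let $E$ be the exceptional class of $\tX=X\#\CPb$. For $w\in H^2(X;\ZZ)$ and
$y\in\bA(X)$,
$$
 D^w_{\tX}(y\,e^{tE})=D^w_X(y\,B(x,t)),\qquad
 D^{w+E}_{\tX}(y\,e^{tE})=D^w_X(y\,S(x,t)),
$$
where $B=1+O(t^4)$ and $S=t+O(t^3)$ are the series in $\QQ[x][[t]]$ given by
$$
 S=e^{-xt^2/6}\sigma(t),\qquad B=e^{-xt^2/6}\sigma(t)\sqrt{\wp(t)+x/3}.
$$
Here $\sigma$ and $\wp$ are the Weierstrass functions of the cubic with roots
$-x/3$ and $x/6\pm\frac12\sqrt{x^2-4}$.
\end{prop}

The exposition in~\cite{FS-bl} is for simply connected manifolds, but its
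introduction notes that this hypothesis is unnecessary. As in~\cite{basic}, we
use the formula for all $X$.

We need its expansion at $x=2$. Let
$$
 \cE=\CC[t,e^t,e^{-t}][[\ep]]\subset\CC[[t,\ep]],
$$
and let $T$ be the automorphism of $\cE$ which acts on each coefficient of
$\ep^k$ by $t\mapsto t$, $e^t\mapsto\ima e^t$. An element of $\cE$ is a unit as
soon as it is a unit modulo $\ep$.

\begin{lem}
\label{lem:theta}
The series $b=e^{t^2/2}B(2+\ep,t)$ and $s=e^{t^2/2}S(2+\ep,t)$ belong to $\cE$,
and
$$
 b\equiv\cosh t,\quad s\equiv\sinh t\pmod\ep,\qquad Tb=\ima s,\quad Ts=\ima b.
$$
\end{lem}

\begin{proof}
Consider a lattice with half-period $\omega$ and nome $q$, and put
$e_1=\wp(\omega)$ and $v=\pi t/2\omega$. Write $\theta_j(v)$ for the Jacobi
theta functions and $\theta_j=\theta_j(0)$. The classical
formulas~\cite[20.4(i), 23.6(i)]{DLMF} are
\begin{gather*}
 e_1-e_2=(\pi/2\omega)^2\theta_4^4,\qquad e_1-e_3=(\pi/2\omega)^2\theta_3^4,\\
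 \sigma(t)=\frac{2\omega}{\pi}\,e^{ct^2}
   \frac{\theta_1(v)}{\theta_2\theta_3\theta_4},\qquad
 \sigma(t)\sqrt{\wp(t)-e_1}=e^{ct^2}\frac{\theta_2(v)}{\theta_2},
\end{gather*}
with $c$ independent of $t$. For small $q\neq0$, choose $\omega$ so that
$\pi/2\omega=\ima\kappa$, where $\kappa=1/(\theta_3\theta_4)$. Then $e_2-e_1$
and $e_3-e_1$ have product $1$ and sum
$$
 x:=\theta_4^2/\theta_3^2+\theta_3^2/\theta_4^2=2+64q^2+\cdots.
$$
As $e_1+e_2+e_3=0$, we get $e_1=-x/3$, and the cubic is that of
proposition~\ref{prop:blowup}. The Fourier series of $\theta_2(v)$ and
$\theta_1(v)$ now give
$$
 B=\frac{e^{-at^2/2}}{\Theta}\sum_{m\text{ odd}}q^{\frac{m^2-1}4}e^{m\kappa t},
 \qquad
 S=\frac{e^{-at^2/2}}{\Theta}
   \sum_{m\text{ odd}}\ima^{m-1}q^{\frac{m^2-1}4}e^{m\kappa t},
$$
where $\Theta=\sum_{m\text{ odd}}q^{(m^2-1)/4}$. The condition $B=1+O(t^4)$
forces $a=\kappa^2\Theta^{-1}\sum_{m\text{ odd}}m^2q^{(m^2-1)/4}$.

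The exponents $(m^2-1)/4$ are even, and $q\mapsto-q$ exchanges $\theta_3$ and
$\theta_4$. So $x,\kappa,a,\Theta$ are holomorphic functions of $q^2$, with
values $2,1,1,2$ at $q=0$. Also $q^2=\ep/64+\cdots$ is a power series in
$\ep=x-2$. Hence $b=\sum c_me^{mt}$ and $s=\sum\ima^{m-1}c_me^{mt}$, summed over
odd $m$, where
$$
 c_m=\Theta^{-1}q^{\frac{m^2-1}4}e^{(1-a)t^2/2+m(\kappa-1)t}
 \ \in\ \ep^{\frac{m^2-1}8}\,\CC[t][[\ep]]
$$
and $c_{\pm1}\equiv\frac12\pmod\ep$. All the assertions follow.
\end{proof}

\section{Basic classes}
\label{sec:basic}

The whole proof uses one construction. Let $\Sg\in H_2(X;\ZZ)$ have
$n=\Sg^2>0$, and represent it by a connected surface of genus $g\geq1$. In
$\tX=X\#n\CPb$, tubing this surface to the exceptional spheres represents
$\tS=\Sg+E_1+\dots+E_n$ by a surface of genus $g$ and square zero. For $h\in H$
put
$$
 t=t(h)=\frac{\Sg\cdot h}{n},\qquad j(h)=h+t(h)(E_1+\dots+E_n).
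$$
Then
$$
 j(H)\subset\tS^\perp,\qquad j(\Sg)=\tS,\qquad t(\Sg)=1.
$$
For $0\leq k\leq n$ put $w_k=w+E_1+\dots+E_k$. We call $k$ {\em allowed} if
$w_k\cdot\tS=w\cdot\Sg-k$ is odd. Of two consecutive values of $k$, one is
allowed.

\begin{lem}
\label{lem:finite}
For $N$ large, $(\bd_\la^2-4)^NF^w=0$.
\end{lem}

\begin{proof}
Take any $\Sg$ of positive square and an allowed $k$. With $x$ acting as
$\bd_\la$, proposition~\ref{prop:blowup} gives
$$
 F^{w_k}_{\tX}\circ j=S(x,t)^kB(x,t)^{n-k}F^w .
$$
By lemma~\ref{lem:eigen}, a power of $\bd_\la^2-4$ kills the left side. The
factor $S^kB^{n-k}$ is $t^k$ times a unit of $\CC[x][[t]]$, and $t$ is a
non-zero linear form on $H$, so this factor can be cancelled.
\end{proof}

Thus $F^w$ is the sum of $e^{2\la}$ and $e^{-2\la}$ times polynomials in $\la$.
By~\eqref{eq:symm}, there is a unique $\Phi^w=\Phi^w_X\in\CC[[H]][\la]$ with
\begin{equation}
\label{eq:Phi}
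 F^w=e^{Q(h)/2+2\la}\,\Phi^w(h,\la)
   +\ima^{d-d_0}e^{-Q(h)/2-2\la}\,\Phi^w(\ima h,-\la).
\end{equation}
From now on $\ep$ acts on polynomials in $\la$ as $\bd_\la$. Since
$Q(h+\sum t_iE_i)=Q(h)-\sum t_i^2$, the blow-up formula becomes
\begin{equation}
\label{eq:blowup}
 \Phi^{w_k}_{\tX}\Big(h+\sum t_iE_i\Big)
 =s(t_1)\cdots s(t_k)\,b(t_{k+1})\cdots b(t_n)\,\Phi^w(h).
\end{equation}

Let $V$ be a vector space containing $\Sg$. We call $f\in\CC[[V]][\la]$
{\em $\Sg$-finite} if it is a finite sum $\sum f_m$ of generalized eigenvectors
of $\bd_\Sg$ with eigenvalues $m\in\ZZ$. The $m$ with $f_m\neq0$ are its
{\em weights}, and we put
$$
 T_\Sg f=\sum\ima^mf_m .
$$
Directional derivatives preserve $\Sg$-finiteness. Pull-back by $j$ intertwines
$\bd_{\tS}$ with $\bd_\Sg$, hence $T_{\tS}$ with $T_\Sg$. Finally, as
$t(\Sg)=1$, the operator $t^i\ep^ke^{mt}$ shifts weights by $m$. Only finitely
many powers of $\ep$ act non-trivially on a given $f$, so the $\Sg$-finite
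series on $H$ form an $\cE$-module, and
\begin{equation}
\label{eq:T}
 T_\Sg(uf)=T(u)\,T_\Sg f,\qquad u\in\cE .
\end{equation}

\begin{lem}
\label{lem:zero}
For $\Sg$ and $w$ as in proposition~\ref{prop:floer}, the restriction of
$\Phi^w$ to $\Sg^\perp$ is $\Sg$-finite, with weights in $[2-2g,2g-2]$. On
$\Sg^\perp$ we have $\Phi^{w+\Sg}=-T_\Sg\Phi^w$.
\end{lem}

\begin{proof}
On $\Sg^\perp$ we have $\bd_\Sg Q=0$. So by lemma~\ref{lem:eigen},
$\Phi^w+\Phi^{w+\Sg}$ has weights $2r$ with $r$ odd there, and
$\Phi^w-\Phi^{w+\Sg}$ has weights $2r$ with $r$ even, where $|r|<g$. Thus
$T_\Sg$ changes the sign of the first and fixes the second. Add these two
equations.
\end{proof}

The next lemma is the key point. It holds on all of $H$ and for every $w$.

\begin{lem}
\label{lem:key}
If $\Sg\in H_2(X;\ZZ)$ has $\Sg^2\geq2$, then $\Phi^w$ is $\Sg$-finite and
$$
 \Phi^{w+\Sg}=\ima^{\,\Sg^2+2w\cdot\Sg}\;T_\Sg\Phi^w .
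$$
\end{lem}

\begin{proof}
Let $k$ be allowed. By lemma~\ref{lem:zero} and~\eqref{eq:blowup}, the series
$$
 \Phi^{w_k}_{\tX}\circ j=s^kb^{n-k}\,\Phi^w
$$
is $\Sg$-finite. If $0<k<n$, we may first differentiate along $E_1-E_n$, which
lies in $\tS^\perp$. This gives the $\Sg$-finite series
$$
 (s'b-sb')\,s^{k-1}b^{n-k-1}\,\Phi^w .
$$
The Wronskian $s'b-sb'$ is $1$ modulo $\ep$, so it is a unit of $\cE$ and may be
dropped.

One of $k=0,1$ is allowed, so $b^n\Phi^w$ is $\Sg$-finite. One of $k=n-1,n$ is
allowed, so $s^n\Phi^w$ is $\Sg$-finite. Now $(b+s)^{2n}$ lies in the ideal
$(b^n,s^n)$, and it is a unit because $b+s\equiv e^t\pmod\ep$. Therefore
$\Phi^w$ is $\Sg$-finite.

For the formula, fix an allowed $k$ and write
$$
 w_k+\tS=(w+\Sg)+(E_{k+1}+\dots+E_n)+2(E_1+\dots+E_k).
$$
Pull back $\Phi_{\tX}^{w_k+\tS}=-T_{\tS}\Phi_{\tX}^{w_k}$ by $j$. Using
\eqref{eq:symm}, \eqref{eq:blowup}, \eqref{eq:T} and lemma~\ref{lem:theta}, we
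get
$$
 (-1)^k\,b^ks^{n-k}\,\Phi^{w+\Sg}=-T_\Sg\big(s^kb^{n-k}\Phi^w\big)
 =-\ima^n\,b^ks^{n-k}\,T_\Sg\Phi^w .
$$
Cancel $b^ks^{n-k}$, which is $t^{n-k}$ times a unit of $\CC[[t,\ep]]$, and note
that $(-1)^{k+1}=(-1)^{w\cdot\Sg}$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:basic}]
Every $v\in H_2(X;\ZZ)$ is a sum of two classes of square at least $2$, namely
$v+m\Sg$ and $-m\Sg$ with $\Sg^2>0$ and $m$ large.

\step1 {\em $\Phi^w$ is a finite sum $\sum p^w_K\,e^K$, with $p_K^w$ polynomials
and $K\in H^2(X;\ZZ)/\text{torsion}$.}

Choose a basis $\Sg_1,\dots,\Sg_r$ of $H$ among the integral classes of square
at least $2$. By lemma~\ref{lem:key}, $\Phi^w$ is a finite sum of joint
generalized eigenvectors of the commuting operators $\bd_{\Sg_i}$. These are
exactly the series $p\,e^K$ with $p$ a polynomial and $K\in H^*$. If
$p^w_K\neq0$ and $\Sg^2\geq2$, then $K\cdot\Sg$ is a weight of $\Phi^w$, hence
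an integer. So $K$ is integral.

If $z$ is rational, then $\Phi^w$ has rational coefficients. Each summand is
obtained from it by applying a rational polynomial in the $\bd_{\Sg_i}$, so
$p^w_K$ is rational.

\step2 {\em $p^w_K=\ima^{K\cdot w+w^2}p_K$, where $p_K=p^0_K$.}

For $\Sg^2\geq2$, lemma~\ref{lem:key} says that
$p^{w+\Sg}_K=\ima^{K\cdot\Sg+2w\cdot\Sg+\Sg^2}p^w_K$. So
$\ima^{-K\cdot w-w^2}p^w_K$ is unchanged by $w\mapsto w+\Sg$, and hence does not
depend on $w$.

\step3 {\em If $p_K\neq0$, then $K$ is represented by a lift of $w_2(X)$.}

Taking $w=2v$ in step 2 and comparing with~\eqref{eq:symm} gives
$K\cdot v\equiv v^2\pmod2$ for all $v$. Let $c$ be an integral lift of $w_2(X)$,
which exists on any oriented $4$-manifold. Then $K-c$ is even on $H_2(X;\ZZ)$,
so $K=c+2a$ modulo torsion for some $a\in H^2(X;\ZZ)$.

In particular $\ima^{K\cdot w+w^2}=(-1)^{(K\cdot w+w^2)/2}$. Substituting
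in~\eqref{eq:Phi} proves the theorem.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:order}]
On $\Phi^w$ the class $x^2-4$ acts as $\bd_\la(4+\bd_\la)$, and $4+\bd_\la$ is
invertible on polynomials. So the order of $w$-finite type is the least $N$ such
that $\bd_\la^Np_K=0$ for all $K$, as $z$ runs over a homogeneous basis of
$\Lambda^*H_1(X)$. This is finite and does not involve $w$.
\end{proof}

\section{Strong simple type manifolds}
\label{sec:sst}

\begin{proof}[Proof of theorem~\ref{thm:sst}]
We use the construction and notation of section~\ref{sec:basic}.

\step1 {\em $X$ and its blow-ups have strong simple type.}

By theorem~\ref{thm:basic}, $w$-strong simple type means that there are no basic
classes when $\deg z>0$, and that $\bd_\la p_K=0$ when $z=1$. These conditions
do not involve $w$. Strong simple type passes to blow-ups by
proposition~\ref{prop:blowup}.

Now take $z=1$. Then $\ep\Phi^w=0$ and $\DD^w_X=2e^{Q/2}\Phi^w$. For $\Sg^2=n>0$
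and $k$ allowed,
\begin{equation}
\label{eq:u}
 \Phi^{w_k}_{\tX}\circ j=u\,\Phi^w,\qquad u=\sinh^kt\,\cosh^{n-k}t .
\end{equation}

\step2 {\em The $p_K$ are constants, so we may put $a_K=2p_K$.}

By~\cite[theorem 16]{ring}, $J_g=(R^1_g,R^2_g,R^3_g)$, where $R^1_0=1$,
$R^2_0=R^3_0=0$ and
\begin{gather*}
 R^1_{r+1}=\alpha R^1_r+r^2R^2_r,\qquad R^3_{r+1}=\gamma R^1_r,\\
 R^2_{r+1}=\big(\beta+(-1)^{r+1}8\big)R^1_r+\tfrac{2r}{r+1}R^3_r.
\end{gather*}
Setting $\gamma=0$, induction on $l$ gives
\begin{align*}
 R^1_{2l}&=\prod_{|r|<2l,\ r\text{ odd}}(\alpha-4r),
   &R^2_{2l+1}&=-16R^1_{2l} &&\text{if }\beta=-8,\\
 R^1_{2l+1}&=\prod_{|r|\leq2l,\ r\text{ even}}(\alpha-4r\ima),
   &R^2_{2l+2}&=16R^1_{2l+1} &&\text{if }\beta=8.
\end{align*}
These polynomials have simple roots, so $\alpha$ and $\beta$ are diagonalizable
modulo $J_g+(\gamma,\beta^2-64)$. Hence, for a manifold of strong simple type,
the generalized eigenvectors of lemma~\ref{lem:eigen} are eigenvectors. Applying
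this to $\tX$, we see that~\eqref{eq:u} is a sum of eigenvectors of $\bd_\Sg$.

The nilpotent part of $\bd_\Sg$ sends $p\,e^L$ to $(\bd_\Sg p)\,e^L$, for any
polynomial $p$ and linear form $L$. So it commutes with multiplication by $u$,
and $u\sum(\bd_\Sg p^w_K)e^K=0$. Thus $\bd_\Sg p_K=0$ for all $K$. The classes
$\Sg$ of positive square span $H$, so $p_K$ is constant.

\step3 {\em The adjunction inequality.}

Suppose first that $\Sg^2=n>0$ and $g\geq1$. The weights of $\Phi^w$ are the
numbers $K\cdot\Sg$, and the extreme weights of $u$ are $\pm n$. Since
$\CC[[H]]$ is an integral domain, highest weights add in a product, and so do
lowest weights. Lemma~\ref{lem:zero} and~\eqref{eq:u} therefore give
$|K\cdot\Sg|+n\leq2g-2$.

The case $\Sg^2=0$, with any $g\geq0$, reduces to this one, as in~\cite{KM}.
Since $\Sg$ is not torsion, there is a connected surface $C$ of positive genus
with $C\cdot\Sg=c>0$. After adding tubes to $C$ along arcs in $\Sg$, it meets
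$\Sg$ transversely in exactly $c$ points. Smooth the union of $C$ with $m$
parallel copies of $\Sg$. The result is a connected surface of positive genus in
the class $m\Sg+C$, with Euler characteristic $m(2-2g)+\chi(C)-2mc$ and square
$2mc+C^2$. For large $m$ the first case gives
$$
 |mK\cdot\Sg+K\cdot C|\leq m(2g-2)-\chi(C)-C^2 .
$$
Divide by $m$ and let $m\to\infty$.

Finally, suppose $\Sg$ is a sphere of square $n>0$. Then $\tS$ is a non-torsion
sphere of square zero in $\tX$. By the previous case $\tX$ has no basic classes,
and by~\eqref{eq:u} neither does $X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} J.~A. Baldwin and S. Sivek, {\em Instantons and L-space surgeries},
J. Eur. Math. Soc. {\bf 25} (2023); arXiv:1910.13374.

\bibitem{DIS} A. Daemi, N. Iida and C. Scaduto, {\em Rank three instantons,
representations and sutures}, arXiv:2402.10448.

\bibitem{FS} R. Fintushel and R.~J. Stern, {\em Donaldson invariants of
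$4$-manifolds with simple type}, J. Differential Geom. {\bf 42} (1995),
577--633.

\bibitem{FS-bl} R. Fintushel and R.~J. Stern, {\em The blowup formula for
Donaldson invariants}, Ann. of Math. {\bf 143} (1996), 529--546;
arXiv:alg-geom/9405002.

\bibitem{Fr} K.~A. Fr{\o}yshov, {\em Equivariant aspects of Yang-Mills Floer
theory}, Topology {\bf 41} (2002), 525--552.

\bibitem{KM} P.~B. Kronheimer and T.~S. Mrowka, {\em Embedded surfaces and the
structure of Donaldson's polynomial invariants}, J. Differential Geom. {\bf 41}
(1995), 573--734.

\bibitem{Kr} P.~B. Kronheimer and T.~S. Mrowka, {\em The structure of
Donaldson's invariants for four-manifolds not of simple type}, unpublished
manuscript.

\bibitem{ring} V. Mu\~noz, {\em Ring structure of the Floer cohomology of
$\Sigma\times S^1$}, Topology {\bf 38} (1999), 517--528. Numbering as in
arXiv:dg-ga/9710029.

\bibitem{hff} V. Mu\~noz, {\em Fukaya-Floer homology of $\Sigma\times S^1$ and
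applications}, J. Differential Geom. {\bf 53} (1999), 279--326.

\bibitem{basic} V. Mu\~noz, {\em Basic classes for four-manifolds not of simple
type}, Comm. Anal. Geom. {\bf 8} (2000), 653--670. Numbering as in
arXiv:math/9811089.

\bibitem{nonsimple} V. Mu\~noz, {\em Donaldson invariants of non-simple type
$4$-manifolds}, Topology {\bf 41} (2002), 745--765; arXiv:math/9909165.

\bibitem{DLMF} {\em NIST Digital Library of Mathematical Functions}, chapters 20
and 23, \texttt{https://dlmf.nist.gov}.

\bibitem{W} W. Wieczorek, {\em Immersed spheres and finite type for Donaldson
invariants}, arXiv:math/9811116.

\end{thebibliography}

\end{document}
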